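\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathscr{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdim}{sdim}

\title{On the F-surjective ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth of the $F$-surjective numbers of every finitely generated module, along every Cartier subalgebra. As applications, we prove Sannai's conjecture that the $F$-surjective ratio detects $F$-injectivity, and we characterize the modules whose dual $F$-signature is positive or equal to one.
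\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be an $F$-finite Noetherian local ring of characteristic $p>0$ and dimension $d$. Put $\alpha=\log_p[k:k^p]$ and $q=p^e$, and let $a_e$ be the largest rank of a free summand of $F^e_*R$. The $F$-signature $s(R)=\lim a_e/q^{d+\alpha}$ was introduced by C.~Huneke and G.~Leuschke \cite{HL}, and K.~Tucker proved that the limit exists \cite{Tu}. It is positive exactly for strongly $F$-regular rings \cite{AL}. For the other $F$-pure rings, $a_e$ grows more slowly. Answering a question of I.~Aberbach and F.~Enescu \cite{AE}, M.~Blickle, K.~Schwede and K.~Tucker showed that $a_e$ is asymptotic to a positive multiple of $q^{\sdim R+\alpha}$, where the integer $\sdim R$ is the splitting dimension \cite{BST}.

A.~Sannai replaced free summands by surjections $F^e_*M\twoheadrightarrow M^{n}$ and obtained the dual $F$-signature $s(M)$ of a module. His main theorem \cite[Theorem 1.2]{Sa} treats $M=R$ and $M=\omega_R$ over a reduced Cohen--Macaulay ring. In particular, $s(\omega_R)=1$ characterizes regularity, and, for infinite $k$, $s(\omega_R)>0$ characterizes $F$-rationality. I.~Smirnov and K.~Tucker proved that $s(\omega_R)$ is a limit and developed its theory over any residue field \cite{ST1}. Recently they proved that $s(M)$ is a limit for every $M$ \cite{ST2}. These results describe the terms of highest order in the number of surjections, but they do not locate the first term that is nonzero. Sannai conjectured that for $\omega_R$ such a term exists exactly when $R$ is $F$-injective \cite[Conjecture 4.3]{Sa}, and he asked for a version of his theorem for pairs \cite[Question 4.7]{Sa}. In this paper we find the order of growth for every module and every pair.

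We regard an element of $\Hom_R(F^e_*M,M)$ as a $p^{-e}$-linear map, that is, an additive map $\varphi\colon M\to M$ with $\varphi(c^qx)=c\varphi(x)$. A \emph{Cartier subalgebra} $\D=\bigoplus_{e\ge0}\D_e$ on $M$ consists of additive groups $\D_e$ of $p^{-e}$-linear maps with $\D_0=R\cdot\mathrm{id}$ and $\D_e\D_{e'}\subseteq\D_{e+e'}$. For $X\subseteq M$, we write $\D_eX$ for the submodule generated by the $\varphi(x)$ with $\varphi\in\D_e$ and $x\in X$.

\begin{defi}
Let $M\neq0$ be a finitely generated $R$-module and $\D$ a Cartier subalgebra on $M$. Following \cite{Sa}, let $b_e=b_e(M,\D)$ be the largest $n$ for which there is a surjection $F^e_*M\to M^{n}$ with all components in $\D_e$, and put
\[
r_i(M,\D)=\limsup_{e\to\infty}\frac{b_e}{q^{i+\alpha}}\qquad(i=0,1,2,\dots).
\]
The \emph{dual $F$-signature} is $s(M,\D)=r_d(M,\D)$. The \emph{$F$-surjective ratio} $r(M,\D)$ is the largest finite value among the $r_i(M,\D)$, and the least $i$ giving this value is the \emph{$F$-surjective dimension}. We omit $\D$ when it is the full algebra of all $p^{-e}$-linear maps.

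We also put $\Gamma=\{e\ge1\mid \D_eM=M\}$. We call an ideal $I$ \emph{degenerate} if $\D_e(IM)\ne M$ for all $e\ge1$. When $\Gamma\ne\emptyset$, we define
\[
\delta=\min\{\dim R/I\mid I\text{ is degenerate}\}\in\{0,1,\dots,d\}.
\]
\end{defi}

For $M=R$ and the full algebra, the largest degenerate ideal is the splitting prime of \cite{AE}. Let $R^\circ$ be the complement of the union of the primes $P$ with $\dim R/P=d$. In our main theorem, $R$ need not be reduced or Cohen--Macaulay, and $k$ may be finite.

\begin{thm}\label{main}
Let $M\ne0$ be a finitely generated module over an $F$-finite local ring $R$, and let $\D$ be a Cartier subalgebra on $M$.
\begin{enumerate}
\item We have $b_e=0$ for $e\notin\Gamma$ and $b_e\le q^{\delta+\alpha}$ for $e\in\Gamma$. If $\Gamma\neq\emptyset$ and $\delta+\alpha>0$, then there is $\varepsilon>0$ such that
\[
\varepsilon q^{\delta+\alpha}\le b_e\le q^{\delta+\alpha}\qquad\text{for all large }e\in\Gamma .
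\]
\item $r(M,\D)>0$ if and only if some $\D_e$ with $e\ge1$ contains a surjective map. In this case the $F$-surjective dimension is $\delta$.
\item If $\D$ is generated by one surjective map, then for $e\in\Gamma$
\[
b_e=r(M,\D)\,q^{\delta+\alpha}+O(q^{\delta+\alpha-1}).
\]
\item Assume $d+\alpha>0$. Then $s(M,\D)>0$ if and only if for every $c\in R^\circ$ there is $e\ge1$ with $\D_e(cM)=M$.
\item $s(M)=1$ if and only if $F_*M\cong M^{p^{d+\alpha}}$.
\end{enumerate}
\end{thm}

To apply this to singularities, let $\omega_R^\bullet$ be a normalized dualizing complex and put $\Omega=\bigoplus_iH^{-i}(\omega_R^\bullet)$. Let $\mathscr{T}$ be the Cartier subalgebra on $\Omega$ generated by the trace of Frobenius. If $R$ is Cohen--Macaulay, then $\Omega=\omega_R$ and $\mathscr{T}$ is the full algebra. Hence part (1) below contains Sannai's conjecture.

\begin{thm}\label{sing}
Let $R$ be an $F$-finite local ring.
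\begin{enumerate}
\item $R$ is $F$-injective if and only if $r(\Omega,\mathscr{T})>0$. In this case
\[
b_e(\Omega,\mathscr{T})=r(\Omega,\mathscr{T})\,q^{\delta+\alpha}+O(q^{\delta+\alpha-1}),
\]
and $\delta$ is the least value of $\dim R/\Ann H$, where $H$ runs over the nonzero Frobenius stable submodules of the modules $H^i_\m(R)$.
\item $R$ is $F$-rational if and only if $s(\Omega,\mathscr{T})>0$.
\item $R$ is regular if and only if $s(\Omega,\mathscr{T})=1$.
\item $b_e(\Omega,\mathscr{T})\ge a_e$ for all $e$. If $R$ is $F$-pure, then $\sdim R\le\delta\le\depth R$.
\end{enumerate}
\end{thm}

\begin{rem}
For $M=R$, parts (1), (2) and (4) of Theorem \ref{main} are essentially contained in \cite{BST}. For Cohen--Macaulay rings, parts (2)--(4) of Theorem \ref{sing} come from \cite{Sa,ST1}. A signature detecting $F$-regularity of a module with one structure map, under additional hypotheses, was announced in \cite{ST0}. We know of no earlier proof of Sannai's conjecture, of the general case of Theorem \ref{main}(1), or of Theorem \ref{main}(5).
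\end{rem}

\begin{rem}
The limit in Theorem \ref{main}(3) does not exist in general. Example \ref{axes} gives a maximal Cohen--Macaulay module for which $b_e(M)/q^{\delta+\alpha}$ has the two limit points $1$ and $1/2$, although $\Gamma$ contains every $e\geq 1$. For pairs, the sequence can diverge along every arithmetic progression (Example \ref{wild}).
\end{rem}

\section{Preliminary}

We collect the known results that we use. We write $\ell$ for length, $\mu$ for the minimal number of generators, and $k(P)$ for the residue field at a prime $P$. A module $X$ of finite length satisfies $\ell(F^e_*X)=q^\alpha\ell(X)$. The zero module has dimension $-\infty$.

\begin{thm}[{\cite{Ku1}, \cite[Proposition 2.3]{Ku2}}]\label{kunz}
The ring $R$ is regular if and only if $F_*R$ is free. For every prime $P$, we have $[k(P):k(P)^p]=p^{\dim R/P+\alpha}$.
\end{thm}

If $X$ is finitely generated of dimension at most $h$ and $I$ is $\m$-primary, then $\ell(X/I^{[q]}X)=O(q^h)$. For parameter ideals we need the following, which combines Lech's formula with the multiplicity criterion for Cohen--Macaulayness; see \cite[\S14 and \S17]{Ma}.

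\begin{prop}\label{lech}
Let $\dim M=d$ and let $\mathfrak{a}$ be generated by a system of parameters. Then $\lim_{e}\ell(M/\mathfrak{a}^{[q]}M)/q^d\le\ell(M/\mathfrak{a}M)$, with equality if and only if $M$ is Cohen--Macaulay. In that case $\ell(M/\mathfrak{a}^{[q]}M)=q^d\ell(M/\mathfrak{a}M)$ for all $q$.
\end{prop}

The complex $\omega_R^\bullet$ exists by \cite{Ga}. The dual of $R\to F_*R$ induces the trace $T\colon F_*\Omega\to\Omega$. By local duality, the Matlis dual of $T$ is the Frobenius action on $\bigoplus_iH^i_\m(R)$. Thus $R$ is $F$-injective if and only if $T$ is surjective. Recall also that $\dim H^{-i}(\omega_R^\bullet)\le i$. If $R$ is Cohen--Macaulay, then $\Hom_R(F^e_*\omega_R,\omega_R)\cong F^e_*R$, with generator $T^e$.

\begin{thm}[\cite{Ve}; see also {\cite[\S2]{ST1}}]\label{velez}
The ring $R$ is $F$-rational if and only if it is reduced and Cohen--Macaulay and, for every $c\in R^\circ$, there is $e\geq1$ with $T^e(c\,\omega_R)=\omega_R$.
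\end{thm}

The last two results are needed only for modules of signature one.

\begin{thm}[\cite{Bo,Gu}]\label{iso}
Let $M$ and $N$ be finitely generated $R$-modules. If $\ell(M\otimes X)=\ell(N\otimes X)$ for every $X$ of finite length, then $M\cong N$.
\end{thm}

Indeed, Matlis duality gives $\ell(\Hom(M,Y))=\ell(\Hom(N,Y))$ for all $Y$ of finite length. The theorem of Auslander and Bongartz \cite{Bo} then gives $M/\m^nM\cong N/\m^nN$ for all $n$, and this implies $M\cong N$ by Guralnick \cite{Gu}.

\begin{thm}[\cite{AHIY}]\label{ahiy}
If $F_*Y$ is free for some finitely generated $R$-module $Y\ne0$, then $R$ is regular.
\end{thm}

\section{The $F$-surjective ratio}

We fix $M$ and $\D$ as in Theorem \ref{main} and put $\mu=\mu(M)$. Clearly $b_e=0$ for $e\notin\Gamma$. Until the proof of Theorem \ref{main}(1), (2) and (4) we assume $\Gamma\ne\emptyset$. The set $\Gamma$ is closed under addition, so it contains all large multiples of $g=\gcd\Gamma$.

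\begin{defi}
A submodule $N\subseteq M$ is \emph{stable} if $\D_eN\subseteq N$ for all $e\in\Gamma$. For a submodule $K$ with $\m M\subseteq K\subsetneq M$, put
\[
I_e(K)=\{x\in M\mid\D_ex\subseteq K\},\qquad \lambda_e(K)=\ell(M/I_e(K)).
\]
Note that $\m^{[q]}M\subseteq I_e(K)$. Finally, let $\beta_e=\min_K\lambda_e(K)/\ell(M/K)$, where the minimum is over all such $K$.
\end{defi}

The submodules $I_e(K)$ and the minimum $\beta_e$ are those used by Smirnov and Tucker \cite{ST1,ST2}, now taken along $\D$. The next lemma is familiar from the theory of $F$-pure Cartier modules \cite{Bl}.

\begin{lem}\label{stable}
\begin{enumerate}
\item If $N\ne M$ is stable, then $\Ann(M/N)$ is radical and degenerate. In particular $\dim M/N\ge\delta$.
\item For an ideal $I$, the module $\D_e(IM)$ is independent of $e$ for large $e\in\Gamma$. Call it $\langle I\rangle$. It is stable and contains $IM$, and $I$ is degenerate if and only if $\langle I\rangle\ne M$.
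\end{enumerate}
\end{lem}

\begin{proof}
For $e\in\Gamma$ and any ideal $I$, we have
\begin{equation}\label{pure}
IM=I\,\D_eM=\D_e(I^{[q]}M)\subseteq\D_e(IM).
\end{equation}
If $c^qM\subseteq N$, this gives $cM\subseteq N$. Since $\Gamma$ is unbounded, $\Ann(M/N)$ is radical. It is degenerate because $\D_eN\subseteq N$ for $e\in\Gamma$, and $\D_eM\ne M$ for $e\notin\Gamma$.

For $e,e'\in\Gamma$, \eqref{pure} gives $\D_{e+e'}(IM)\supseteq\D_e\D_{e'}(IM)\supseteq\D_e(IM)$. So these submodules form a directed family, which has a largest member $\D_{e_0}(IM)$. For large $e\in\Gamma$ we have $e-e_0\in\Gamma$, and hence $\D_e(IM)=\D_{e_0}(IM)$. The other assertions follow.
\end{proof}

\begin{prop}\label{upper}
We have $b_e\le q^{\delta+\alpha}$ for all $e\in\Gamma$.
\end{prop}

\begin{proof}
Take a degenerate ideal $I$ with $\dim R/I=\delta$. The module $X=M/\langle I\rangle$ is nonzero and killed by $I$. A surjection $F^e_*M\to M^{b_e}$ with components in $\D_e$ induces a surjection $F^e_*X\to X^{b_e}$. Compare lengths at a minimal prime of $X$ and use Theorem \ref{kunz}.
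\end{proof}

To produce surjections we use linear algebra. Smirnov and Tucker proved the next lemma with an error of order $t^4$ \cite[Corollary A.12]{ST1}, \cite{ST2}. A count of parameters gives a linear error.

\begin{lem}\label{linear}
Let $V$ and $X$ be finite dimensional $k$-vector spaces, let $t=\dim V\geq1$, and let $L\subseteq\Hom_k(V,X)$ be a subspace. Write $LU=\sum_{\varphi\in L}\varphi(U)$, and assume $\dim LU\ge\beta\dim U$ for every subspace $U\subseteq V$. If $1\le n\le\beta-t-1$, then there are $\varphi_1,\dots,\varphi_n\in L$ such that the map $V^n\to X$, $(v_i)\mapsto\sum\varphi_i(v_i)$, is injective.
\end{lem}

\begin{proof}
Let $0\ne z=(v_i)\in V^n$, let $U$ be the span of the $v_i$, and put $u=\dim U$. The linear map $L^n\to X$, $(\varphi_i)\mapsto\sum\varphi_i(v_i)$, has image $LU$. Hence the tuples killing $z$ form a subspace of $L^n$ of codimension at least $\beta u$. Every $z$ with given $u$ is obtained from $u$ vectors of $V$ and a $u\times n$ matrix, that is, from $u(t+n)\le\beta u-u$ parameters.

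If $k$ is finite, the proportion of tuples killing some nonzero $z$ is therefore at most $\sum_{u=1}^t|k|^{-u}<1$.

Suppose $k$ is infinite. The hypothesis holds for the diagonal action of $L$ on $V^m$. This follows by induction on $m$, intersecting a subspace with $V^{m-1}$ and projecting it to the last factor. So the hypothesis persists after any finite extension of $k$, and hence over $\bar k$. By the count above, the pairs $(z,(\varphi_i))$ over $\bar k$ with $z\ne0$ and $\sum\varphi_i(v_i)=0$ form a variety of dimension less than $\dim L^n$. Its projection to $L^n\otimes\bar k$ is not dense, so it misses a $k$-rational point.
\end{proof}

\begin{prop}\label{compare}
We have $q^\alpha\beta_e-\mu-2<b_e\le q^\alpha\beta_e$.
\end{prop}

\begin{proof}
A surjection $F^e_*M\to M^{b_e}$ with components in $\D_e$ induces a surjection $F^e_*(M/I_e(K))\to(M/K)^{b_e}$. This gives the second inequality.

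For the first, let $V$ and $X$ be the $k$-duals of $M/\m M$ and $F^e_*M/\m F^e_*M$. Let $L$ consist of the transposes of the maps induced by $\D_e$. If $U\subseteq V$ is the dual of $M/K$, then $LU$ is the dual of $F^e_*(M/I_e(K))$, so $\dim LU=q^\alpha\lambda_e(K)$. Apply Lemma \ref{linear} with $\beta=q^\alpha\beta_e$, then transpose and use Nakayama's lemma.
\end{proof}

We now bound $\lambda_e(K)$ from below. Fix $e_1\in\Gamma$, and put $Q=p^{e_1}$ and $\Phi=\D_{e_1}$. Let $\Phi^n\subseteq\D_{ne_1}$ be the additive group generated by the $n$-fold compositions of elements of $\Phi$. We begin with an effective form of the existence of test elements for a single map on a domain; compare \cite{BST,PT}.

\begin{lem}\label{ring}
Let $A=R/P$ be a domain of dimension $h$, and let $\theta\colon A\to A$ be a nonzero $p^{-e_1}$-linear map. There is $0\ne c_0\in A$ such that $c_0\in\theta^n(J)$ for all $n\ge0$ and all ideals $J\subseteq A$ with $\ell(A/J)<Q^{nh}$.
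\end{lem}

\begin{proof}
Let $L=k(P)$ and $\nu=[L:L^Q]=Q^{h+\alpha}$. The pairing $(x,y)\mapsto\theta(xy)$ on $F^{e_1}_*L$ is nondegenerate. Taking dual bases and clearing denominators, we find $0\neq c\in A$ and $u_i,v_i\in A$ $(1\le i\le\nu)$ such that the matrix $(\theta(u_iv_j))$ is $c$ times the identity. Put $c_0=c^2$ and replace $v_j$ by $c^{Q-2}v_j$. Then $(\theta(c_0u_iv_j))$ is $c_0$ times the identity.

We claim that for each $n$ there are families $U_\sigma,V_\sigma\in A$ $(1\le\sigma\le\nu^n)$ such that $(\theta^n(U_\sigma V_\tau))$ is $c_0$ times the identity. For $n=0$, take $U_1=1$ and $V_1=c_0$. The families $u_i^{Q^n}U_\sigma$ and $v_j^{Q^n}V_\tau$ work for $n+1$, because
\[
\theta^{n+1}\big(u_i^{Q^n}U_\sigma\, v_j^{Q^n}V_\tau\big)=\theta\big(u_iv_j\,\theta^n(U_\sigma V_\tau)\big).
\]

Now consider the $A$-linear map
\[
F^{ne_1}_*(A/J)\longrightarrow(A/\theta^n(J))^{\nu^n},\qquad a\longmapsto(\theta^n(U_\sigma a))_\sigma .
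\]
Its image contains $c_0$ times each standard generator. If $c_0\notin\theta^n(J)$, the image has length at least $\nu^n$. Then $Q^{n\alpha}\ell(A/J)\ge Q^{n(h+\alpha)}$.
\end{proof}

The following lemma is the main step. On a module of higher rank, every element of $\Phi$ may kill a nonzero submodule at the generic point, so the argument above cannot be repeated on $M$. We show instead that, after a bounded number of steps, $\Phi$ can imitate a single map $\theta$ of the ring.

\begin{lem}\label{key}
Let $N$ be stable, let $P$ be a minimal prime of $M/N$, and put $h=\dim R/P$. There are $n_0\geq1$ and $c\in R\setminus P$ such that
\[
cM\subseteq N+\Phi^{n_0+n}(JM)
\]
for all $n\ge0$ and all ideals $J$ with $\ell(R/J)<Q^{nh}$.
\end{lem}

\begin{proof}
Put $A=R/P$, $L=k(P)$ and $W=(0:_{M/N}P)$. Since $\Ann(M/N)$ is radical, $W_P=(M/N)_P$. Since $P\varphi(y)=\varphi(P^{[Q]}y)$ for $\varphi\in\Phi$, the $A$-module $W$ is preserved by $\Phi$. Moreover $\Phi W_P=W_P$, because $\Phi M=M$.

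For $n\geq1$, let $H_n=\Hom_A(F^{ne_1}_*A,W)$. We make it an $A$-module by $(f\cdot b)(a)=f(ba)$; it is finitely generated. Let $E_n\subseteq H_n$ be the submodule of finite sums of maps
\[
a\longmapsto w(ay),\qquad w\in\Phi^n,\quad y\in W .
\]
Fix a nonzero $p^{-e_1}$-linear map $\theta_0\colon A\to A$. Let $E_n'\subseteq H_{n+1}$ be the submodule generated by the $f\circ\theta_0$ with $f\in E_n$. Since $(f\cdot b)\circ\theta_0=(f\circ\theta_0)\cdot b^Q$, we have $\rank E_n'\le\rank E_n$.

We claim that $E_{n+1}\otimes L\subseteq E_n'\otimes L$. Take $w\in\Phi^n$, $\varphi\in\Phi$ and $y\in W$. The map $\theta_0$ generates $\Hom_L(F^{e_1}_*L,L)$ over $F^{e_1}_*L$, so the maps $a\mapsto\theta_0(a)y'$ with $y'\in W$ span $H_1\otimes L$. Hence there are $0\ne b\in A$, $b_j\in A$ and $y_j\in W$ such that
\[
\varphi(bay)=\sum_j\theta_0(b_ja)\,y_j\qquad\text{for all }a\in A .
\]
Applying $w$, we see that $a\mapsto w\varphi(bay)$ belongs to $E_n'$. This proves the claim.

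Thus $\rank E_{n+1}\le\rank E_n'\le\rank E_n$ for all $n$. Choose $n_0$ with $\rank E_{n_0+1}=\rank E_{n_0}$. Then $E_{n_0+1}\otimes L=E'_{n_0}\otimes L$, so $E_{n_0}'\cdot b'\subseteq E_{n_0+1}$ for some $0\ne b'\in A$. Put $\theta(a)=\theta_0(b'a)$. Then $E_{n_0}\circ\theta\subseteq E_{n_0+1}$. Composing on the left with elements of $\Phi$ gives $E_n\circ\theta\subseteq E_{n+1}$ for all $n\ge n_0$, with the same $\theta$. Therefore $E_{n_0}\circ\theta^n\subseteq E_{n_0+n}$ for all $n\geq0$. Evaluating on $JA$, we obtain
\[
\Phi^{n_0}\big(\theta^n(JA)\,W\big)\subseteq\Phi^{n_0+n}(JW).
\]

Let $c_0$ be given by Lemma \ref{ring}. If $\ell(R/J)<Q^{nh}$, the left side contains $\Phi^{n_0}(c_0W)$. This submodule of $M/N$ does not depend on $n$ or $J$, and its localization at $P$ is $(M/N)_P$. So it contains $c(M/N)$ for some $c\notin P$.
\end{proof}

\begin{prop}\label{filter}
For every integer $h\ge0$, there are a stable submodule $N_h$ with $\dim M/N_h<h$ and a constant $\varepsilon>0$ such that the following hold for all large $e\in\Gamma$.
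\begin{enumerate}
\item $N_h\subseteq\D_e(JM)$ for every ideal $J$ with $\ell(R/J)<\varepsilon q^h$.
\item $\lambda_e(K)\ge\varepsilon q^h/\mu$ for every $K$ with $\m M\subseteq K\subsetneq M$ and $N_h\not\subseteq K$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the stable submodules which satisfy (1) for some $\varepsilon>0$ and all large $e\in\Gamma$. The zero module is one of them. Let $N$ be a maximal one, and suppose that $M/N$ has a minimal prime $P$ with $\dim R/P\ge h$. Take $n_0$ and $c$ from Lemma \ref{key}. Choose $e_2$ such that every multiple $e'\ge e_2$ of $g$ lies in $\Gamma$ and satisfies $\D_{e'}(cM)=\langle cR\rangle$.

Write a large $e\in\Gamma$ as $e=e'+(n_0+n)e_1$ with $e_2\le e'<e_2+e_1$ and $n\ge0$. The ratio $q/Q^n$ is bounded. So, after decreasing $\varepsilon$, the inequality $\ell(R/J)<\varepsilon q^h$ implies $\ell(R/J)<Q^{n\dim R/P}$. Applying $\D_{e'}$ to the inclusion of Lemma \ref{key}, we get
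\[
\langle cR\rangle\subseteq N+\D_e(JM)=\D_e(JM).
\]
Hence the stable submodule $N+\langle cR\rangle$ satisfies (1). It is larger than $N$, because $c\notin P$ forces $cM\not\subseteq N$. This is a contradiction, so we may take $N_h=N$.

For (2), let $J=\Ann(M/I_e(K))$. Then $\D_e(JM)\subseteq K$, so $\ell(R/J)\ge\varepsilon q^h$ by (1). The ring $R/J$ embeds in $(M/I_e(K))^\mu$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1), (2) and (4)]
If $\Gamma=\emptyset$, then all $b_e$ vanish and the conditions in (2) and (4) fail. So assume $\Gamma\ne\emptyset$.

(1) The upper bound is Proposition \ref{upper}. Since $\dim M/N_\delta<\delta$, Lemma \ref{stable}(1) gives $N_\delta=M$. Hence $\beta_e\ge\varepsilon q^\delta/\mu^2$ for large $e\in\Gamma$, by Proposition \ref{filter}(2). Proposition \ref{compare} now gives
\[
b_e>\varepsilon q^{\delta+\alpha}/\mu^2-\mu-2 .
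\]
This proves the lower bound when $\delta+\alpha>0$.

(2) If there is no surjective map, then all $b_e$ vanish. Suppose $\varphi\in\D_{e'}$ is surjective. If $\delta+\alpha>0$, then (1) shows that $r_i(M,\D)$ is infinite for $i<\delta$, lies in $(0,1]$ for $i=\delta$, and is zero for $i>\delta$. If $\delta=\alpha=0$, then $b_e\le1$ for all $e$, and the powers of $\varphi$ give $b_{ne'}=1$ for all $n\geq1$. The conclusion is the same.

(4) By (1), $s(M,\D)>0$ if and only if $\delta=d$. By prime avoidance, $\dim R/I<d$ if and only if $I$ meets $R^\circ$. So $\delta=d$ if and only if no ideal $cR$ with $c\in R^\circ$ is degenerate.
\end{proof}

We turn to the existence of limits, again assuming $\Gamma\ne\emptyset$. In \cite{BST}, the splitting ratio is identified with the $F$-signature of a pair on the quotient by the splitting prime. The following quotient of $M$ plays the same role.

\begin{prop}\label{core}
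There is a smallest stable submodule $N$ with $\dim M/N\le\delta$, and $\dim M/N=\delta$. For large $e\in\Gamma$, every $K$ attaining the minimum $\beta_e$ contains $N$. If $\delta+\alpha>0$, then $r(M,\D)$ is the dual $F$-signature of $M/N$ over $R/\Ann(M/N)$, along the maps induced by the $\D_e$ with $e\in\Gamma$.
\end{prop}

\begin{proof}
Put $N=N_{\delta+1}$. Let $N'$ be stable with $\dim M/N'\le\delta$, and fix $j\ge1$. The ideal $J=\Ann(M/N')+(\m^j)^{[q]}$ has colength $O(q^\delta)$. So Proposition \ref{filter}(1) gives $N\subseteq\D_e(JM)\subseteq N'+\m^jM$ for large $e\in\Gamma$. By Krull's intersection theorem, $N\subseteq N'$. Taking $N'=\langle I\rangle$ for a degenerate $I$ with $\dim R/I=\delta$, we see that $N\ne M$. Thus $\dim M/N=\delta$ by Lemma \ref{stable}(1).

Propositions \ref{upper} and \ref{compare} give $\beta_e=O(q^\delta)$. So the second assertion follows from Proposition \ref{filter}(2) with $h=\delta+1$. Consequently $M$ and $M/N$ have the same $\beta_e$ for large $e\in\Gamma$, and the last assertion follows from Proposition \ref{compare}.
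\end{proof}

Let $Z$ be stable with $\dim M/Z=\delta$, and let $e'\in\Gamma$. We call $\varphi\in\D_{e'}$ \emph{generically faithful} on $M/Z$ if $\varphi(R_Px)\ne0$ whenever $\dim R/P=\delta$ and $0\ne x\in(M/Z)_P$. The next lemma adapts the convergence method of Tucker \cite{Tu} and of Polstra and Tucker \cite{PT}.

\begin{lem}\label{step}
Let $Z$ be as above, and let $\varphi\in\D_{e'}$ be generically faithful on $M/Z$. There is a constant $C$ such that the following hold for all $e\in\Gamma$ and all $K$ with $\m M\subseteq K\subsetneq M$ and $Z\subseteq I_e(K)$.
\begin{enumerate}
\item $\lambda_{e+e'}(K)\ge p^{e'\delta}\lambda_e(K)-Cq^{\delta-1}$.
\item If $\varphi$ generates $\D$, then $\lambda_{e+e'}(K)\le p^{e'\delta}\lambda_e(K)+Cq^{\delta-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M'=M/Z$, $R'=R/\Ann M'$, $Y=M/I_e(K)$ and $\nu=p^{e'(\delta+\alpha)}$. The ring $R'$ is reduced of dimension $\delta$, and $Y$ is a quotient of $M'/\m^{[q]}M'$. Let $P$ run over the primes of $R'$ with $\dim R'/P=\delta$. Choose $u_1,\dots,u_\nu\in R'$ which form a basis of $F^{e'}_*k(P)$ over $k(P)$ for every $P$. To do so, choose a basis for each $P$, multiply it by an element lying in all the other such primes but not in $P$, and add.

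(1) The map $\Psi\colon F^{e'}_*M'\to(M')^\nu$, $x\mapsto(\varphi(u_ix))_i$, is injective at each $P$ by hypothesis. It is then bijective at $P$, by comparison of dimensions. So its cokernel $G$ has dimension less than $\delta$. Since $\D_e\D_{e'}\subseteq\D_{e+e'}$, the map $\Psi$ induces a map $F^{e'}_*(M/I_{e+e'}(K))\to Y^\nu$, whose cokernel is a quotient of $G/\m^{[q]}G$. Hence
\[
p^{e'\alpha}\lambda_{e+e'}(K)\ge\nu\lambda_e(K)-\ell(G/\m^{[q]}G).
\]
The last term is $O(q^{\delta-1})$, independently of $K$.

(2) Here $\D_{ne'}$ consists of the maps $x\mapsto\varphi^n(ax)$ with $a\in R$. Therefore $I_{e+e'}(K)=\{x\mid\varphi(Rx)\subseteq I_e(K)\}$, and $x\mapsto(a\mapsto\varphi(ax))$ embeds $F^{e'}_*(M/I_{e+e'}(K))$ in $\Hom_R(F^{e'}_*R',Y)$. The $u_i$ give an exact sequence $(R')^\nu\to F^{e'}_*R'\to G'\to0$, where $G'$ is killed by an element $c$ lying in none of the primes $P$. Thus
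\[
p^{e'\alpha}\lambda_{e+e'}(K)\le\nu\lambda_e(K)+\ell(\Hom_R(G',Y))\le\nu\lambda_e(K)+\mu(G')\,\ell(0:_Yc).
\]
Finally, $\ell(0:_Yc)=\ell(Y/cY)\le\ell(M'/(cR+\m^{[q]})M')=O(q^{\delta-1})$, independently of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\varphi\in\D_{e'}$ be a surjective generator, so that $\Gamma$ is the set of positive multiples of $e'$. If $\delta+\alpha=0$, then $b_e=1$ on $\Gamma$ and we are done. Assume $\delta+\alpha\ge1$. Take $N$ from Proposition \ref{core}, and put
\[
Z=\{x\in M\mid\D_ex\subseteq N\text{ for all large }e\in\Gamma\}.
\]
This is a stable submodule containing $N$. It is finitely generated, so $\D_eZ\subseteq N$ for all large $e\in\Gamma$. Hence $Z\ne M$ and $\dim M/Z=\delta$.

If $\varphi(Rx)\subseteq Z$, then $\D_{e+e'}x=\D_e\varphi(Rx)\subseteq N$ for large $e\in\Gamma$, so $x\in Z$. In other words, the map $F^{e'}_*(M/Z)\to\Hom_R(F^{e'}_*R,M/Z)$ induced by $\varphi$ is injective. It stays injective after localization, so $\varphi$ is generically faithful on $M/Z$.

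For large $e\in\Gamma$, we may compute $\beta_e$ using only the $K$ which contain $N$, and all of these satisfy $Z\subseteq I_e(K)$. Lemma \ref{step} therefore gives
\[
\left|\frac{\beta_{e+e'}}{p^{(e+e')\delta}}-\frac{\beta_e}{q^\delta}\right|\le\frac Cq .
\]
Summing a geometric series, we get $\beta_e=\rho q^\delta+O(q^{\delta-1})$ for a constant $\rho$. By Proposition \ref{compare}, $b_e=\rho q^{\delta+\alpha}+O(q^{\delta+\alpha-1})$, and then $\rho=r(M,\D)$.
\end{proof}

Case (a) of the next proposition applies to every Cartier subalgebra on the canonical module of a reduced Cohen--Macaulay ring. The convergence in case (b) is due to Smirnov and Tucker \cite{ST2}; we include the short proof.

\begin{prop}\label{limit}
Assume $\delta=d$ and $d+\alpha>0$. Assume also that either
\begin{enumerate}
\item[(a)] $\ell_{R_P}(M_P)\le1$ for every prime $P$ with $\dim R/P=d$, or
\item[(b)] $\D$ is the full algebra.
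\end{enumerate}
Then $b_e/q^{d+\alpha}$ converges as $e\to\infty$ in $\Gamma$. In case {\rm(b)}, $\Gamma$ contains all large integers.
\end{prop}

\begin{proof}
Let $P$ run over the primes in the support of $M$ with $\dim R/P=d$. By Lemma \ref{stable}(1), each $M_P$ is a $k(P)$-vector space. For $e'\in\Gamma$, there is $\varphi_P\in\D_{e'}$ which kills no nonzero subspace of $M_P$. In case (a), take any map which is nonzero on $M_P$. In case (b), take a direct sum of copies of a nonzero $p^{-e'}$-linear map on $k(P)$, and clear denominators. Choose $c_P$ in all the other such primes but not in $P$. Then $\sum_P\varphi_P\circ c_P$ is generically faithful on $M$.

Put $f_e=\beta_e/q^d$; this is bounded on $\Gamma$. Fix $e_2$ with $e_2,e_2+g\in\Gamma$. Lemma \ref{step}(1) with $Z=0$ gives $f_{e+e'}\ge f_e-C/q$ for $e\in\Gamma$ and $e'\in\{e_2,e_2+g\}$. Every large multiple of $g$ is a sum of copies of these two numbers. Hence $\liminf_{\Gamma}f\ge f_e-2C/q$ for every $e\in\Gamma$, so $f_e$ converges along $\Gamma$. Now use Proposition \ref{compare}.

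In case (b), the same construction in degree one shows $(\D_1M)_P=M_P$ for all $P$ as above. So $\D_1M\supseteq cM$ for some $c\in R^\circ$. Since $\delta=d$, we have $\D_e(cM)=M$ for some $e$. Then $e,e+1\in\Gamma$, so $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
If $F_*M\cong M^{p^{d+\alpha}}$, then $b_e\ge q^{d+\alpha}$ for all $e$, and $s(M)=1$ by Proposition \ref{upper}. Conversely, assume $s(M)=1$. Then $\Gamma\ne\emptyset$ and $\dim M=\delta=d$. If $d=0$, then $M$ is a $k$-vector space by Lemma \ref{stable}(1), and the claim is clear. So let $d>0$. By Proposition \ref{limit}, $b_e/q^{d+\alpha}$ tends to $1$ along all $e$. Choose exact sequences
\begin{equation}\label{seq}
0\longrightarrow B_e\longrightarrow F^e_*M\longrightarrow M^{b_e}\longrightarrow0 .
\end{equation}

Let $\mathfrak{a}$ be generated by a system of parameters. Tensoring \eqref{seq} with $R/\mathfrak{a}$ gives $q^\alpha\ell(M/\mathfrak{a}^{[q]}M)\ge b_e\,\ell(M/\mathfrak{a}M)$. By Proposition \ref{lech}, $M$ is Cohen--Macaulay. The parameters then form an $M$-sequence, so \eqref{seq} remains exact modulo $\mathfrak{a}$. Hence
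\[
\mu(B_e)\le\ell(B_e/\mathfrak{a}B_e)=(q^{d+\alpha}-b_e)\,\ell(M/\mathfrak{a}M)=o(q^{d+\alpha}).
\]
It follows that $\mu(F_*B_e)\le\mu(F_*R)\,\mu(B_e)=o(q^{d+\alpha})$ as well.

Let $X$ have finite length. Tensor $X$ with \eqref{seq} and with the sequence obtained from \eqref{seq} by applying $F_*$. We get
\begin{align*}
\ell(F^e_*M\otimes X)&=b_e\,\ell(M\otimes X)+o(q^{d+\alpha}),\\
\ell(F^{e+1}_*M\otimes X)&=b_e\,\ell(F_*M\otimes X)+o(q^{d+\alpha}).
\end{align*}
Compare the second equality with the first one for $e+1$, divide by $q^{d+\alpha}$, and let $e\to\infty$. This gives $\ell(F_*M\otimes X)=p^{d+\alpha}\ell(M\otimes X)$. Theorem \ref{iso} completes the proof.
\end{proof}

\begin{cor}\label{regular}
Assume that $\End_R(M)$ is a free $R$-module. Then $s(M)=1$ if and only if $R$ is regular and $M$ is free.
\end{cor}

\begin{proof}
Suppose $s(M)=1$. Then $\Hom_R(M,F_*M)\cong\End_R(M)^{p^{d+\alpha}}$ is free and nonzero. It is a finitely generated $F_*R$-module, so $R$ is regular by Theorem \ref{ahiy}. We saw above that $M$ is maximal Cohen--Macaulay, so $M$ is free. The converse follows from Theorem \ref{kunz}.
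\end{proof}

\begin{rem}
The corollary applies to $R$, to the canonical module of a Cohen--Macaulay ring, and to every divisorial ideal of a normal domain. Some hypothesis on $M$ is necessary: if $R\subseteq S$ is a finite extension with $S$ regular local, then $s(S)=1$ over $R$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sing}]
(1) The algebra $\mathscr{T}$ contains a surjective map of positive degree if and only if $T$ is surjective, that is, if and only if $R$ is $F$-injective. So the equivalence and the asymptotic formula follow from Theorem \ref{main}(2) and (3). For an ideal $I$, the Matlis dual of $\Omega/\langle I\rangle$ is the largest Frobenius stable submodule of $\bigoplus_iH^i_\m(R)$ killed by $I$. It is the direct sum of the corresponding submodules of the $H^i_\m(R)$. With Lemma \ref{stable}(2), this gives the description of $\delta$.

(2) By (1), $s(\Omega,\mathscr{T})>0$ if and only if $T$ is surjective and $\delta=d$. Suppose this holds. Each nonzero $H^{-i}(\omega_R^\bullet)$ is the quotient of $\Omega$ by a stable submodule, and has dimension at most $i$. So $i\geq\delta=d$, and $R$ is Cohen--Macaulay. The ideal $\Ann\omega_R=0$ is radical by Lemma \ref{stable}(1), so $R$ is reduced. Since $\delta=d$, no ideal $cR$ with $c\in R^\circ$ is degenerate, and $R$ is $F$-rational by Theorem \ref{velez}. Conversely, if $R$ is $F$-rational, the same theorem shows that $T$ is surjective and that no degenerate ideal meets $R^\circ$. Thus $\delta=d$.

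(3) Both conditions imply that $R$ is Cohen--Macaulay, the second by (2). Apply Corollary \ref{regular} to $\omega_R$.

(4) Choose a split injection $R^{a_e}\to F^e_*R$, given by elements $x_1,\dots,x_{a_e}$. Apply $\mathbf{R}\Hom_R(-,\omega_R^\bullet)$ and take cohomology. We get a split surjection $F^e_*\Omega\to\Omega^{a_e}$ with components $T^e\circ x_i$, so $b_e\ge a_e$. If $R$ is $F$-pure, then $T$ is surjective and $a_e\le q^{\delta+\alpha}$, which gives $\sdim R\le\delta$ by \cite{BST}. Finally, $H^{-i}(\omega_R^\bullet)\ne0$ for $i=\depth R$, so $\delta\le\depth R$ as in (2).
\end{proof}

\begin{eg}\label{axes}
Let $k$ be an imperfect $F$-finite field containing $\mathbb{F}_{p^2}$. Let $S=\prod_{i=1}^4k[[x_i]]$ with Jacobson radical $\m$, and let $R=k+\m$ be the complete local ring of the four coordinate axes. For $t\in k\setminus\{0,1\}$, let $M_t\subseteq S$ be the preimage of
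\[
V_t=\{(a,\,b,\,a+b,\,a+tb)\mid a,b\in k\}\subseteq k^4=S/\m .
\]
This is a maximal Cohen--Macaulay $R$-module with $\m M_t=\m$, so $M_t/\m M_t=V_t$.

Let $\varphi\colon M_t\to M_u$ be $p^{-e}$-linear. It extends to $\prod k((x_i))$ and acts on each factor separately. It preserves $k[[x_i]]$, which is the $i$-th projection of both modules. It also preserves $x_ik[[x_i]]$, which is their intersection with the $i$-th factor. Hence it induces $p^{-e}$-linear maps $\psi_1,\dots,\psi_4\colon k\to k$, which together send $V_t$ to $V_u$. This means
\[
\psi_3(a+b)=\psi_1(a)+\psi_2(b),\qquad\psi_4(a+tb)=\psi_1(a)+u\psi_2(b).
\]
So the $\psi_i$ are all equal to one map $\psi$, and $\psi((t-u^q)b)=0$ for all $b$. Thus $\varphi(M_t)\subseteq\m M_u$ unless $t=u^q$. If $t=u^q$, every $\psi$ occurs, by means of $\sum_j\gamma_jx_i^j\mapsto\sum_j\psi(\gamma_{qj})x_i^j$. Letting $\psi$ run over a basis of $\Hom_k(F^e_*k,k)$, we then obtain an isomorphism $F^e_*V_t\cong V_u^{q^\alpha}$.

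Choose $\zeta\in\mathbb{F}_{p^2}\setminus\mathbb{F}_p$ and put $M=M_\zeta\oplus M_{\zeta^p}\oplus M_{\zeta^p}$. All $p^{-e}$-linear maps preserve $\m M$, so $\delta=0$. Modulo $\m M$, they preserve the two types of summands when $e$ is even, and exchange them when $e$ is odd. Therefore
\[
b_e(M)=\begin{cases}q^\alpha&\text{if $e$ is even},\\ \lfloor q^\alpha/2\rfloor&\text{if $e$ is odd}.\end{cases}
\]
Adjoining a power series variable replaces $F^e_*M$ by $q$ copies of itself. So the same oscillation occurs over $k=\mathbb{F}_{p^2}$, with $\delta=1$.

The maps above also show $a_e\ge q^\alpha$. The submodule $S/R\subseteq H^1_\m(R)$ is Frobenius stable and killed by $\m$, so Theorem \ref{sing} and Proposition \ref{upper} give $a_e=b_e(\omega_R)=q^\alpha$. Thus $r(R)=r(\omega_R)=1$, although $R$ is not Gorenstein. In particular, the Gorenstein criterion of \cite[Theorem 1.2(5)]{Sa} does not hold with $r$ in place of $s$.
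\end{eg}

\begin{eg}\label{wild}
Let $R$ be regular, let $M=R^3$, and let $E$ be any set of positive integers. For $e\geq1$, let $\D_e$ consist of the $3\times3$ matrices over $\Hom_R(F^e_*R,R)$ supported on the first column if $e\notin E$, and on the first column and the entry $(3,2)$ if $e\in E$. The product of two such matrices is supported on the first column, so $\D$ is a Cartier subalgebra. Here $\Gamma$ contains every $e\geq1$, and $\delta=d$. Since $F^e_*R$ is free of rank $q^{d+\alpha}$,
\[
b_e=\begin{cases}\lfloor q^{d+\alpha}/2\rfloor&\text{if }e\in E,\\ \lfloor q^{d+\alpha}/3\rfloor&\text{if }e\notin E.\end{cases}
\]
Suppose $d+\alpha>0$, and choose $E$ so that both $E$ and its complement meet every infinite arithmetic progression. Then $b_e/q^{d+\alpha}$ converges along no such progression. If $d+\alpha=0$, then all $b_e$ vanish. So the positivity assumptions in Theorem \ref{main}(1) and (4) cannot be dropped.
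\end{eg}

\section{Questions}

Theorem \ref{main} gives the order of $b_e$ in all cases, and its leading coefficient when $\D$ has one generator. In Example \ref{axes} the oscillation is periodic, and the algebra in Example \ref{wild} is neither full nor finitely generated. We have not been able to decide the following.

\begin{ques}
Let $\D$ be the full algebra, or a finitely generated Cartier subalgebra, with $\Gamma\neq\emptyset$. Is there an integer $n\geq1$ such that $b_e/q^{\delta+\alpha}$ converges along each residue class modulo $n$?
\end{ques}

Theorem \ref{main}(4) answers \cite[Question 4.7]{Sa} for the positivity statements of Sannai's theorem. Since $s(M,\D)\le s(M)$, Corollary \ref{regular} also shows that a pair on $R$ or $\omega_R$ can have signature one only if $R$ is regular. We do not treat the comparison between $R$ and $\omega_R$ for pairs. For an ideal $\mathfrak{a}$ and a real number $t\geq0$, write $s(M,\mathfrak{a}^t)$ for the signature along the algebra generated in degree $e$ by the maps $\varphi\circ a$, where $\varphi\in\Hom_R(F^e_*M,M)$ and $a\in\mathfrak{a}^{\lceil t(q-1)\rceil}$.

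\begin{ques}
Let $R$ be strongly $F$-regular. Is $s(\omega_R,\mathfrak{a}^t)\ge s(R,\mathfrak{a}^t)$? If both sides are equal and positive, must $R$ be Gorenstein?
\end{ques}

\end{document}
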